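\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\def\ZZ{\mathbf{Z}}
\def\<{\langle}
\def\>{\rangle}
\def\coker{\operatorname{coker}}
\def\sgn{\operatorname{sgn}}
\def\Pf{\operatorname{Pf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention*}{Convention}

\title{Kasteleyn cokernels and the $q=-1$ phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Counting a symmetry class of plane partitions with the sign
  $(-1)^{\text{volume}}$ gives the size of a second symmetry class.
  Kuperberg conjectured that this phenomenon of Stembridge extends to
  the Smith normal forms of Kasteleyn matrices. We find and prove the
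  exact relation for all four classes weighted by volume. In two cases
  the cokernels agree, and in the other two the invariant factors are
  multiplied in consecutive pairs. The proof cuts each matrix into two
  halves, in the first two cases as Berget did for graphs with a
  reflection.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
The \textbf{hexagon graph} $G=G(a,b,c)$ is dual to the dissection of
the hexagon with sides $a,b,c,a,b,c$ into unit triangles. Its perfect
matchings are the plane partitions in an $a\times b\times c$ box. The
symmetries of $G$ are generated by
\begin{enumerate}
\item the half-turn $\kappa$,
\item the rotation $\rho$ of order three, when $a=b=c$, and
\item the reflection $\tau$ in the diagonal parallel to the sides of
  length $c$, when $a=b$.
\end{enumerate}
For a group $\Gamma$ of symmetries there is a plane graph $G_\Gamma$
whose matchings are the $\Gamma$-invariant plane partitions
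\cite{Ku94,Ku02}. When $G_\Gamma$ is bipartite we write $M_\Gamma$ for
its Kasteleyn--Percus matrix. Otherwise we write $A_\Gamma$ for its
Kasteleyn matrix, which is alternating. The number of matchings is
$|\det M_\Gamma|$ or $|\Pf A_\Gamma|$. For $\Gamma\subset\<\rho,\tau\>$
the edges can be weighted so that a plane partition $\pi$ is counted by
$q^{|\pi|}$, and we denote the resulting matrices by $M_\Gamma(q)$ and
$A_\Gamma(q)$.

Our starting point is the \textit{$q=-1$ phenomenon}
\cite{St94,St95,Ku94}.
\begin{theorem}[Stembridge, Kuperberg]\label{thm:motivation}
  Let $\Gamma$ be trivial or $\<\rho\>$. The sum of $(-1)^{|\pi|}$ over
  the $\Gamma$-invariant plane partitions in a box is the number of
  $\<\Gamma,\kappa\>$-invariant ones. The sum over the
  $\<\Gamma,\tau\>$-invariant ones is the number of
  $\<\Gamma,\kappa\tau\>$-invariant ones.
\end{theorem}

In 2002 Kuperberg \cite{Ku02} conjectured that the phenomenon has an
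extension to cokernels and Smith normal forms. The matrices that it
compares belong to different graphs, and their cokernels need not
match in the obvious way.

\begin{example}\label{ex:444}
  The $4\times4\times4$ box holds $400$ self-complementary plane
  partitions. We will see that
  \[
  \coker M(-1)\approx(\ZZ/10\oplus\ZZ/2)^2,\qquad
  \coker A_{\kappa}\approx(\ZZ/100\oplus\ZZ/4)^2 .
  \]
  The second group is not a sum of two copies of the first.
\end{example}

We determine the relation for each of the four identities in
Theorem~\ref{thm:motivation}, in every box where the count is not zero.

\begin{theorem*}
  Let $\Gamma$ be trivial or $\<\rho\>$.
  \begin{enumerate}
  \item Suppose that $abc$ is even, and write
    $\coker M_\Gamma(-1)\approx\bigoplus_{i\geq1}\ZZ/n_i$, where
    $n_{i+1}\mid n_i$ and $n_i=1$ for large $i$. Then
    \[
    \coker A_{\<\Gamma,\kappa\>}\approx
    \bigoplus_{i\geq 1}\,(\ZZ/n_{2i-1}n_{2i})^2 .
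    \]
    If $a,b,c$ are all even then $n_{2i-1}=n_{2i}$. In that case the
    Smith form of $A_{\<\Gamma,\kappa\>}$ is the square of the Smith
    form of $M_\Gamma(-1)$.
  \item Suppose that $a=b$ and $c$ is even. Then
    \[
    \coker A_{\<\Gamma,\tau\>}(-1)\approx
    (\coker M_{\<\Gamma,\kappa\tau\>})^2 .
    \]
  \end{enumerate}
\end{theorem*}

Comparing orders recovers Theorem~\ref{thm:motivation}, up to sign, for
these boxes. The proof also refines Stanley's formula \cite{Sta86},
which counts self-complementary plane partitions as a product over two
smaller boxes.

\begin{corollary}\label{cor:stanley}
  Let $c$ be even. Let $d_1^\pm\mid\dots\mid d_{c/2}^\pm$ be the
  invariant factors of the $\frac c2\times\frac c2$ path matrices of the
  boxes $(\lfloor\frac a2\rfloor,\lceil\frac b2\rceil,\frac c2)$ and
  $(\lceil\frac a2\rceil,\lfloor\frac b2\rfloor,\frac c2)$. Then
  $\coker A_\kappa\approx\bigoplus_i(\ZZ/d_i^+d_i^-)^2$.
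\end{corollary}

Stembridge found two further identities, in which $q$ counts orbits of
cubes instead of cubes. We do not treat these, nor the boxes in which
the count is zero; see Section~\ref{sec:open}.

The plan of the proof of part (2) comes from Berget \cite{Be14}. He lifted a
factorization of spanning tree numbers \cite{CYZ} to critical groups by
cutting a lattice along a reflection, and then accounting for the
$2$-torsion that the cut loses. We cut each of the four matrices at
$q=-1$ into two halves, and show that here nothing is lost. This proves
part (2). For part (1) we show that $A_{\<\Gamma,\kappa\>}$ is a
B\'ezout form built from the same two halves, and that such a form
multiplies their invariant factors term by term. The calculation behind
part (2) for trivial $\Gamma$ is in essence Gordon's reduction of a
Pfaffian to a determinant \cite{Go71}. Other borrowed ideas are credited
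where they occur.

Section~\ref{sec:matrices} describes the matrices.
Section~\ref{sec:reflection} proves part (2) of the Main Theorem.
Sections~\ref{sec:halves} and~\ref{sec:cyclic} prove part (1) for
trivial $\Gamma$ and for $\Gamma=\<\rho\>$, respectively. Two general
results, on B\'ezout forms and on free boundaries, are kept for the
appendices.

\section{Kasteleyn matrices of the hexagon}\label{sec:matrices}
\begin{convention*}
  We write $M\sim M'$ when two integer matrices have isomorphic
  cokernels, and we identify a bilinear form with its Gram matrix. The
  integer polynomials of degree less than $k$ form the lattice $P_k$.
  The coefficient of $z^i$ in $f$ is $f_i$ or $[z^i]f$. We put
  $\sgn 0=0$.
\end{convention*}

A \textbf{signing} of a bipartite plane graph labels each edge by
$\pm1$. Its matrix records the sum of the labels between each black
vertex and each white vertex. The sign of a face is the product of the
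labels around it. Bounded faces span the cycle space modulo $2$, so two
signings with the same face signs differ by negating rows and columns.

An orientation gives a signing, with $+1$ on the edges that point from
black to white. Kasteleyn's rule asks for an odd number of clockwise
edges on every bounded face. For a hexagon or a digon this says that its
sign is $+1$. A bounded face of $G$ or $G/\rho$ stands for an orbit of
one or three cubes. Hence, for $\Gamma$ trivial or $\<\rho\>$, the
matrix $M_\Gamma(-1)$ belongs to a signing in which every bounded face
has sign $-1$.

We use two descriptions of $G$. In the first, taken from \cite{CGJL},
the black and white vertices are the nonzero monomials of degrees
$a+b+c-2$ and $a+b+c-1$ in
\[
\Omega=\ZZ[x,y,z]/(x^{b+c},y^{a+c},z^{a+b}),
\]
and the adjacency matrix is multiplication by $\ell=x+y+z$.

For the second, draw the sides of length $c$ vertically and put
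$s=a+c-1$. The vertical unit segments are the \textbf{sites} $(k,i)$,
where $0\le k\le a+b$ is the column. A \textbf{step} goes from $(k,i)$
to $(k+1,i)$ or $(k+1,i+1)$. The sources are $(0,i)$ and the sinks are
$(a+b,s-j)$, for $0\le i,j<c$. The half-turn sends $(k,i)$ to
$(a+b-k,s-i)$. The edges of $G$ are the steps and the interior sites. A
bounded face consists of two adjacent sites in one column, together with
two steps on either side.

In the matrix of a signing, the endpoints of the interior sites span a
triangular block with diagonal entries $\pm1$. Eliminating it leaves, up
to the signs of rows and columns, the \textbf{path matrix}
\cite[\S3.3]{Ku02}. Its $(i,j)$ entry sums, over the paths from source
$i$ to sink $j$, the product of the labels of the steps and sites
visited. The same holds after sites or steps are deleted. For example,
label the rising steps out of column $k$ by $(-1)^k$, and all other
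edges by $+1$. This shows that $M(-1)$ has the cokernel of the form
\begin{equation}\label{eq:minus}
  (f,g)\mapsto [z^s]\,fg\prod_{k=0}^{a+b-1}\bigl(1+(-1)^kz\bigr),
  \qquad f,g\in P_c .
\end{equation}

We now recall the graphs $G_\Gamma$. For a group of rotations,
$G_\Gamma$ is the quotient $G/\Gamma$, with one adjustment. If the sides
have mixed parity then $\kappa$ reverses the central edge. For groups
containing $\kappa$ this edge is deleted first, and so are its endpoints
when two sides are odd.

\begin{proposition}\label{prop:unfold}
  Let $\Gamma$ be trivial or $\<\rho\>$, and let $G'$ be $G/\Gamma$
  after this deletion. Take any signing of $G'$ that is negated by
  $\kappa$ and gives every non-central hexagon the sign $+1$. Its matrix
  has the same cokernel as $A_{\<\Gamma,\kappa\>}$. When
  $\Gamma=\<\rho\>$ one may use any signing in which the hexagons have
  sign $+1$ and the central digon has sign $-1$.
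\end{proposition}
\begin{proof}
  Each vertex of $G'/\kappa$ has one black and one white lift. Index the
  rows of the Kasteleyn matrix by the black lifts and its columns by the
  white lifts. It becomes the matrix of the signing given by the lifted
  orientation. This signing is negated by $\kappa$, since $\kappa$
  exchanges the colors, and the non-central hexagons have sign $+1$. The
  edges around the central face come in pairs $e,\kappa e$. So the sign
  of that face is the same for all signings negated by $\kappa$, and for
  a digon it is $-1$.
\end{proof}

\begin{example}
  Let $a,b,c$ be even. By the proposition, $A_\kappa$ and $M(-1)$ have
  the same kernel modulo $2$. This kernel plays the role of the bicycle
  space in \cite{Be14}. It shows that the two cokernels have equally
  many even invariant factors, as in Example~\ref{ex:444}.
\end{example}

For $\Gamma=\<\kappa\tau\>$ or $\<\rho,\kappa\tau\>$, the graph
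$G_\Gamma$ is the part of $G$ strictly inside a fundamental domain.
These graphs also reduce to path matrices. Let $c=2m$. In the first
case the paths make $2a$ steps and avoid the mirror, so the reflection
principle gives
\begin{equation}\label{eq:TC}
  M_{\kappa\tau}\sim
  \left(\binom{2a}{a+j-i}-\binom{2a}{a+i+j-1}\right)_{1\le i,j\le m}.
\end{equation}
In the second case they run east and south from the points $(i,2i)$ to
the points $(2j,j)$, as in \cite{CK00}, and
\begin{equation}\label{eq:CSTC}
  M_{\<\rho,\kappa\tau\>}\sim\left(\binom{i+j}{2i-j}\right)_{0\le i,j<m}.
\end{equation}

For $\Gamma=\<\tau\>$ or $\<\rho,\tau\>$, let $D$ be the part of $G$ in
a fundamental domain. The edges cut by the mirrors become \textbf{legs},
joining white vertices $t_1,\dots,t_r$ of $D$, in boundary order, to one
new vertex. That vertex may be matched along any set of legs of the
correct parity. It is then resolved into an ordinary plane graph
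\cite[\S3.2]{Ku02}. A face of $D$ stands for two or six cubes, and a
face between consecutive legs for one or three. So at $q=-1$ we may give
leg $\alpha$ the weight $(-1)^\alpha$ and all other edges the weight
$1$.

Let $V$ be the free group on the white vertices of $D$, modulo the sum
of the neighbors of each black vertex. Choose signs $\eta_\alpha$ with
$\eta_{\alpha+1}=\eta_\alpha$ if $t_{\alpha+1}=t_\alpha$, and
$\eta_{\alpha+1}=-\eta_\alpha$ otherwise. For two sequences, or two
polynomials, put
\[
\Sigma(f,g)=\sum_{i<j}(f_ig_j-f_jg_i).
\]
The following is proved in Appendix~\ref{sec:free}.

\begin{proposition}\label{prop:free}
  Let $c$ be even and let $\Gamma$ be $\<\tau\>$ or $\<\rho,\tau\>$.
  Then $A_\Gamma(-1)$ has the cokernel of $\Sigma$ restricted to
  \[
  U=\Bigl\{\lambda\in\ZZ^r:\ \textstyle\sum_\alpha
  \lambda_\alpha\eta_\alpha t_\alpha=0\text{ in }V\Bigr\}.
  \]
\end{proposition}

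\section{A splitting arising from a reflection}\label{sec:reflection}
Suppose that an involution negates an alternating form. Its two
eigenlattices are then isotropic, so the cokernel falls into two halves
once $2$ is inverted. As in \cite{Be14}, the eigenlattices span only a
sublattice, with $2$-torsion quotient. The next statement gives a
condition under which this does no harm.

\begin{proposition}\label{prop:fold}
  Let $Q$ be an alternating form on a lattice, and let $\sigma$ be an
  involution with $Q(\sigma f,\sigma g)=-Q(f,g)$. Suppose that the
  lattice has a basis of the form $\{e_i',\sigma e_i'\}$. Put
  $e_i=e_i'+\sigma e_i'$ and $H_{ij}=Q(e_i,e_j')$. If
  \[
  H=-(I+2T)\mu
  \]
  for integer matrices $\mu$ and $T$, with $\mu$ symmetric and $T$
  strictly lower triangular, then $\coker Q\approx(\coker\mu)^2$.
\end{proposition}
\begin{proof}
  The $e_i$ are fixed by $\sigma$, so $Q(e_i,e_j)=0$. In the basis
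  $\{e_i\}\cup\{e_i'\}$ the form is therefore
  $\left(\begin{smallmatrix}0&H\\-H^t&C\end{smallmatrix}\right)$.
  Expanding $Q(e_i-e_i',e_j-e_j')=-C_{ij}$ gives $2C=H-H^t$. Hence
  $C=\mu T^t-T\mu$.

  The matrix $Y=-T(I+2T)^{-1}$ is integral and $YH=T\mu$. Replace $e_i'$
  by $e_i'+\sum_kY_{ik}e_k$. This leaves $H$ alone and turns $C$ into
  $C+YH-(YH)^t=0$. Finally, $H\sim H^t\sim\mu$.
\end{proof}

Let $c=2m$ for the rest of this section.

\begin{proposition}\label{prop:TC}
  There is an isomorphism
  $\coker A_\tau(-1)\approx(\coker M_{\kappa\tau})^2$.
\end{proposition}
\begin{proof}
  The domain $D$ is half of the hexagon. Its white and black vertices
  can be taken to be the monomials of degrees $s$ and $s-1$ in
  $\ZZ[x,y,z]/(z^a)$, and the legs are attached to the $x^iy^{s-i}$. So
  $V$ consists of the forms of degree $s$ in $x,y$ modulo $(x+y)^a$.
  The signs $\eta_\alpha$ alternate, and thus $U=(1-x)^aP_c$. We must
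  study
  \[
  Q(f,g)=\Sigma\bigl((1-x)^af,(1-x)^ag\bigr),\qquad f,g\in P_c .
  \]
  Put $\varphi_k=(-1)^k\binom{2a}{a+k}$. Then $Q(x^i,x^j)=\chi(j-i)$,
  where $\chi(h)=\sum_k\varphi_k\sgn(h+k)$. This function is odd, and
  $\chi(h)-\chi(h-1)=\varphi_h+\varphi_{h-1}$.

  The involution $\sigma x^i=-x^{c-1-i}$ negates $Q$. With
  $e_i'=x^{m-1+i}$ for $1\le i\le m$, we have
  $H_{ij}=\chi(j-i)-\chi(i+j-1)$. Put
  $\mu_{ij}=\varphi_{j-i}+\varphi_{i+j-1}$. Then
  \[
  H_{1j}=-\mu_{1j},\qquad H_{i+1,j}-H_{ij}=-\mu_{ij}-\mu_{i+1,j},
  \]
  and so $H_{ij}=-\mu_{ij}-2\sum_{k<i}\mu_{kj}$. Thus
  Proposition~\ref{prop:fold} applies. Up to the signs $(-1)^{i+j}$,
  the matrix $\mu$ is the one in \eqref{eq:TC}.
\end{proof}

\begin{proposition}\label{prop:CSTC}
  There is an isomorphism
  $\coker A_{\<\rho,\tau\>}(-1)\approx(\coker M_{\<\rho,\kappa\tau\>})^2$.
\end{proposition}
\begin{proof}
  Now $a=2m$ and $D$ is a triangle. Its white and black vertices are the
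  monomials of degrees $a-1$ and $a-2$ in $x,y,z$. The legs are attached
  to the $x^iz^{a-1-i}$ and the $y^iz^{a-1-i}$, so the apex $z^{a-1}$
  has two of them. Set $z=1$, $X=-x$ and $Y=-y=1-X$. Then $V$ is the
  lattice $P_a$ of polynomials in $X$, and the elements
  $\eta_\alpha t_\alpha$ are
  \[
  X^{a-1},\dots,X,1,1,Y,\dots,Y^{a-1}.
  \]
  Put $(\sigma f)(X)=f(1-X)$. The lattice $U$ consists of the vectors
  \[
  \bigl(f_{a-1},\dots,f_0,-(\sigma f)_0,\dots,-(\sigma f)_{a-1}\bigr),
  \qquad f\in P_a,
  \]
  and $\Sigma$ restricts to
  \[
  Q(f,g)=\Sigma(\sigma f,\sigma g)-\Sigma(f,g)+f(0)g(1)-f(1)g(0).
  \]
  This form is negated by $\sigma$. Put $\theta=X(1-X)$ and
  $e_i'=X\theta^i$ for $0\le i<m$. Then $e_i=\theta^i$, and these $2m$
  polynomials are a basis of $P_a$.

  For a Laurent series $F$ and a polynomial $g$ write
  $\<F,g\>=\sum_kF_kg_k$. We have
  \[
  \Sigma(f,g)=\Bigl\<\frac{1+X}{1-X}f,\,g\Bigr\>-f(1)g(1),\qquad
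  \Bigl(1-\frac2X\Bigr)\frac{1+X}{1-X}=-1-\frac2\theta .
  \]
  It follows that
  \begin{align*}
    H_{ij}&=\Sigma\bigl(\theta^i,(1-2X)\theta^j\bigr)+\delta_{i0}\delta_{j0}\\
    &=-\<\theta^i,\theta^j\>-2\<\theta^{i-1},\theta^j\>
    +2\delta_{i0}\delta_{j0}.
  \end{align*}
  When $i=0$ the last two terms cancel, because
  $\<\theta^{-1},\theta^j\>=\theta(1)^j=\delta_{j0}$. So
  Proposition~\ref{prop:fold} applies, with $T$ the shift and
  \[
  \mu_{ij}=\<\theta^i,\theta^j\>=(-1)^{i+j}\binom{i+j}{2i-j}.
  \]
  Up to signs this is the matrix in \eqref{eq:CSTC}.
\end{proof}

Part (2) of the Main Theorem is now proved.

\section{Identifying the two halves of $M(-1)$ and $A_\kappa$}
\label{sec:halves}
In this section $\Gamma$ is trivial. After permuting the sides we may
assume that $c=2m$, and that $a$ is odd if $b$ is odd. Put
\[
p=\lfloor(a+b)/2\rfloor,\qquad N=\lfloor a/2\rfloor+m-1,\qquad
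\phi=(1+z)^p,\qquad L_+(f)=[z^N]\phi f .
\]
Define a set $J$ and a second functional $L_-$ by the following table.
\[
\begin{array}{cl|c|c|l}
  &&s&J&L_-(f)\\\hline
  \text{I}&a,b\text{ even}&2N+1&\{s\}&[z^N]\,\phi f\\
  \text{II}&a,b\text{ odd}&2N+2&\{s\}&[z^{N+1}]\,\phi f\\
  \text{III}&a\text{ odd},\ b\text{ even}&2N+2&\{s-1,s\}&
  [z^{N+1}]\,(1+z)\phi f
\end{array}
\]
Let $H_\pm=(L_\pm(z^{i+j}))_{0\le i,j<m}$, with invariant factors
$d_1^\pm\mid\dots\mid d_m^\pm$. These are the path matrices of the two
boxes in Corollary~\ref{cor:stanley}. In particular they are
nonsingular.

\begin{proposition}\label{prop:sum}
  There is an isomorphism
  $\coker M(-1)\approx\coker H_+\oplus\coker H_-$.
\end{proposition}
\begin{proof}
  We cut $P_c$ along the involution $z\mapsto-z$. Write
  $f=f'(Z)+zf''(Z)$, where $Z=z^2$ and $f',f''\in P_m$, and write $g$ in
  the same way. With $\bar\phi=(1-Z)^p$, the form \eqref{eq:minus}
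  becomes
  \begin{align*}
    \text{I.}\quad&[Z^N]\,\bar\phi\,(f'g''+f''g'),\\
    \text{II.}\quad&[Z^N]\,\bar\phi f''g''+[Z^{N+1}]\,\bar\phi f'g',\\
    \text{III.}\quad&[Z^N]\,\bar\phi\,(f'+f'')(g'+g'')
    +[Z^{N+1}]\,(1-Z)\bar\phi f'g'.
  \end{align*}
  In each case there are two independent blocks. The substitution
  $Z\mapsto-Z$ turns them into $H_+$ and $H_-$, up to sign.
\end{proof}

\begin{proposition}\label{prop:interlace}
  In decreasing order, the invariant factors of $H_+\oplus H_-$ are
  \[
  \operatorname{lcm}(d_m^+,d_m^-),\ \gcd(d_m^+,d_m^-),\ \dots,\
  \operatorname{lcm}(d_1^+,d_1^-),\ \gcd(d_1^+,d_1^-).
  \]
\end{proposition}
\begin{proof}
  We must show that each entry of the list divides the one before it.
  In case I this is clear, since $H_+=H_-$. In the other cases, let
  $\tilde d_i$ be the invariant factors of the form $[z^{N+1}]\phi fg$
  on $P_m\times P_{m+1}$. The forms $H_\pm$ arise by restricting $g$ to
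  $zP_m$, $P_m$ or $(1+z)P_m$. Each of these is a direct summand of
  corank one, so $H_\pm$ is obtained by deleting a column in a suitable
  basis. Deleting a column interlaces invariant factors \cite{Th79}:
  $\tilde d_i\mid d_i^\pm$ for all $i$, and $d_i^\pm\mid\tilde d_{i+1}$
  for $i<m$. So both of $d_i^\pm$ divide both of $d_{i+1}^\pm$.
\end{proof}

For any power series $\phi$ and finite set $J$, define an alternating
form by
\[
Q_{\phi,J}(f,g)=\sum_{i+j\in J}\sgn(i-j)\,(\phi f)_i(\phi g)_j .
\]

\begin{proposition}\label{prop:twist}
  The matrix $A_\kappa$ has the cokernel of $Q_{\phi,J}$ on $P_c$.
\end{proposition}
\begin{proof}
  In cases I and II the middle edges of $G$ are the sites $(p,i)$, and
  for these we put $j=s-i$. In case III they are the steps from $(p,i)$
  to $(p+1,s-j)$. In all cases a middle edge is named by a pair $(i,j)$
  with $i+j\in J$, and $\kappa$ exchanges $i$ and $j$. Label this edge
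  $\sgn(i-j)$. The label is zero exactly on the site or step that is
  deleted in forming $G'$. Label the edges to the left of the middle by
  $+1$, and those to the right by $-1$.

  This signing is negated by $\kappa$. A non-central hexagon has an even
  number of edges on the right. It has either no middle edges, or two
  consecutive ones with equal labels. So its sign is $+1$, and
  Proposition~\ref{prop:unfold} applies.

  All paths from a source to a sink use equally many edges on the right.
  The number of paths from source $k$ to the middle edge $(i,j)$ is
  $(\phi z^k)_i$. By symmetry, the number from that edge to sink $l$ is
  $(\phi z^l)_j$. Hence the path matrix is $\pm Q_{\phi,J}$.
\end{proof}

\begin{theorem}
  Part (1) of the Main Theorem holds for trivial $\Gamma$, and so does
  Corollary~\ref{cor:stanley}.
\end{theorem}
\begin{proof}
  Put $Q=Q_{\phi,J}$, $F=\phi f$ and $E=\phi g$. The number
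  $\sgn(i-j+1)-\sgn(i-j-1)$ is $2$ if $i=j$, is $1$ if $|i-j|=1$, and is
  $0$ otherwise. Therefore
  \begin{multline}\label{eq:displace}
    Q(zf,g)-Q(f,zg)\\
    =\sum_{2i+1\in J}2F_iE_i+\sum_{2i+2\in J}(F_iE_{i+1}+F_{i+1}E_i).
  \end{multline}
  In each of the three cases the right side equals
  $L_+(f)L_-(g)+L_-(f)L_+(g)$. By Proposition~\ref{prop:twist} and
  Theorem~\ref{thm:bezout},
  \[
  \coker A_\kappa\approx\bigoplus_i(\ZZ/d_i^+d_i^-)^2 .
  \]
  By Propositions~\ref{prop:sum} and~\ref{prop:interlace}, the numbers
  $d_i^+d_i^-$ are the products of consecutive pairs of invariant
  factors of $M(-1)$. In case I the members of each pair are equal.
\end{proof}

\begin{example}
  For the box of Example~\ref{ex:444} we have
  $H_+=H_-=\left(\begin{smallmatrix}4&6\\6&4\end{smallmatrix}\right)$,
  with invariant factors $2$ and $10$. Up to sign, the entries of $Q$
  above the diagonal are $16,48,68,36,48,16$. Their greatest common
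  divisor is $4$ and the Pfaffian is $400$, so the invariant factors are
  $4,4,100,100$.

  For the $3\times4\times4$ box the halves have cokernels $\ZZ/6$ and
  $\ZZ/10\oplus\ZZ/2$. Thus $\coker M(-1)\approx\ZZ/30\oplus(\ZZ/2)^2$,
  while $\coker A_\kappa\approx(\ZZ/60\oplus\ZZ/2)^2$.
\end{example}

\section{Relating $M_\rho(-1)$ and $A_{\<\rho,\kappa\>}$}\label{sec:cyclic}
Now let $a=b=c=2m$. We will reduce to case I of the last section, with
an algebraic power series in place of $(1+z)^p$.

Let $S=\ZZ[x,y,z]/(x+y+z)$, graded by degree, and let $\rho$ act by
$x\mapsto y\mapsto z\mapsto x$. The cubics
\[
u=xyz,\qquad v=x^2y+y^2z+z^2x
\]
are invariant. Let $R_j$ be the lattice of forms of degree $j$ in $u$
and $v$. Under the substitution $(x,y,z)=(t,1,-1-t)$ the cubics become
$-t(1+t)$ and $t^3+3t^2-1$. The second is monic and takes the values
$\pm1$ at $t=0$ and $t=-1$. So their resultant as binary cubics is
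$\pm1$. This means that $S_5=uS_2+vS_2$, and by induction
\begin{equation}\label{eq:span}
  S_{3j+2}=R_jS_2 .
\end{equation}
Note that $yz,zx,xy$ is a basis of $S_2$. Put
\[
w=\frac uv=\frac{t(1+t)}{1-3t^2-t^3}.
\]
Then $\ZZ[[t]]=\ZZ[[w]]$, and $t$ is a power series
\[
t=\psi(w)=w-w^2-w^3+6w^4-8w^5+\cdots .
\]
For $j\geq k-1$ our substitution identifies $S_j$ modulo $x^k$ with
$\ZZ[[w]]/(w^k)$. It carries $v$ to a unit, and $R_j$ to $v^jP_{j+1}$.
Here and for the rest of the section, $P_k$ consists of polynomials in
$w$. Let
\[
H=(\psi_{a-1-i-j})_{0\le i,j<m}.
\]

\begin{proposition}\label{prop:cyclicM}
  There is an isomorphism $\coker M_\rho(-1)\approx(\coker H)^2$.
\end{proposition}
\begin{proof}
  Let $B$ be the ring generated over $\ZZ$ by three pairwise
  anticommuting variables $\xi_1,\xi_2,\xi_3$, which $\rho$ permutes
  cyclically. Their squares $x,y,z$ are central, and
  $\lambda=\xi_1+\xi_2+\xi_3$ satisfies $\lambda^2=x+y+z$. The monomials
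  of degrees $3a-2$ and $3a-1$ in $B/(x^a,y^a,z^a)$ are the vertices of
  $G$. Left multiplication by $\lambda$ is the matrix of a signing of
  $G$, and every hexagon has sign $(-1)^3$.

  On $\rho$-coinvariants it induces a signing of $G/\rho$. The hexagons
  there have sign $-1$. So does the digon, since the cube of its sign is
  the sign of the central hexagon of $G$. Hence $\coker M_\rho(-1)$ is
  the group of coinvariants of
  $B/(\lambda B+(x^a,y^a,z^a))$ in degree $3a-1=2(3m-1)+1$.

  The $S$-module $B/\lambda B$ has the $\ZZ$-basis $\xi_1^i\xi_2^j$. Its
  part of degree $2j+1$ is therefore $S_j\otimes W$, where
  $W=B_1/\ZZ\lambda$, and this identification commutes with $\rho$.
  Identify $W$ with $\ZZ[\omega]$, where $\omega^2+\omega+1=0$, so that
  $\rho$ acts on it as $\omega^{-1}$. We find that $\coker M_\rho(-1)$
  is the quotient of $\ZZ[\omega]\otimes S_{3m-1}$ by the multiples of
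  $x^a$ and the image of $\rho-\omega$. (The multiples of $y^a$ and
  $z^a$ vanish there as a consequence.)

  The operator $\rho-\omega$ sends $yz$, $zx$ and $xy$ to
  \[
  z(x-\omega y),\qquad\omega x(x-\omega y),\qquad\omega^2y(x-\omega y).
  \]
  By \eqref{eq:span} its image is the $\ZZ[\omega]$-span of
  $(x-\omega y)R_{m-1}S_1$. Since $(t-\omega)v^{m-1}$ is a unit of
  $\ZZ[\omega][[w]]$, we obtain
  \[
  \coker M_\rho(-1)\approx
  \ZZ[\omega]\otimes\frac{\ZZ[[w]]}{(w^a)+P_m+\psi P_m}.
  \]
  The second factor has generators $w^m,\dots,w^{a-1}$ and relation
  matrix $H$.
\end{proof}

\begin{proposition}\label{prop:cyclicA}
  The matrix $A_{\<\rho,\kappa\>}$ has the cokernel of
  $Q_{\psi,\{2a-1\}}$ on $P_a$.
\end{proposition}
\begin{proof}
  Call an exponent large if it is at least $a$. Every vertex of $G$ has
  one or two large exponents. The vertices in the ideal $x^a\Omega$
  represent each $\rho$-orbit once, except that both $f$ and $\rho f$
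  occur when $z^ax^a$ divides $f$. Impose the relation $f=-\rho f$ for
  these $f$. Multiplication by $\ell$ respects the relation and gives a
  signing of $G/\rho$.

  In the basis of the vertices not divisible by $z^ax^a$, the negative
  edges are those that lead from a vertex with only $x$ large to a
  vertex with $z$ and $x$ large. They are the edges crossing a ray from
  the center to a corner. A hexagon contains two of them or none, and
  the digon contains one. Proposition~\ref{prop:unfold} now gives
  \[
  \coker A_{\<\rho,\kappa\>}\approx
  \frac{x^aS_{2a-1}}{x^{2a}S_{a-1}+(1+\rho)z^ax^aS_{a-1}}.
  \]

  Consider the map
  \[
  \Theta(f)=\bigl(\rho f\bmod x^a,\ f+\rho f\bmod x^{2a}\bigr),
  \qquad f\in S_{3a-1}.
  \]
  If both components are reduced modulo $x^a$, the result records $f$
  modulo $z^a$ and modulo $x^a$. By the Chinese remainder theorem this
  reduced map is onto, with kernel $z^ax^aS_{a-1}$. It follows that the
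  group above is $\coker\Theta$.

  The map $\Theta$ commutes with multiplication by invariants, so by
  \eqref{eq:span} its image is determined by the pairs
  $(\rho f,f+\rho f)$ for $f=xy,yz,zx$. These pairs are $(yz,-y^2)$,
  $(zx,-z^2)$ and $(xy,-x^2)$. After our substitution they have the
  same integer span as
  \[
  (1+t,\ 1),\qquad(t^2+t-1,\ 2t),\qquad(-t,\ t^2).
  \]
  Subtract $1+t$ times the second component from the first, and divide
  the first by the unit $-(1+t+t^2)$. This is an automorphism of the
  target, and it turns the three pairs into $(0,1)$, $(1,2t)$ and
  $(t,t^2)$. After dividing by $v^{a-1}$, we see that $\Theta$ has the
  cokernel of
  \[
  (\alpha,\beta,\gamma)\mapsto
  \bigl(\beta+\psi\gamma\bmod w^a,\ \
  \alpha+2\psi\beta+\psi^2\gamma\bmod w^{2a}\bigr),
  \qquad\alpha,\beta,\gamma\in P_a .
  \]

  Use $\beta$ to eliminate the first component, and $\alpha$ to
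  eliminate the lowest $a$ coefficients of the second. What remains
  sends $\gamma$ to the coefficients of $w^a,\dots,w^{2a-1}$ in
  $\psi\cdot(\psi\gamma-2\,\overline{\psi\gamma})$, where the bar keeps
  the terms of degree less than $a$. Pair this with $g\in P_a$ by
  multiplying and taking the coefficient of $w^{2a-1}$. The result is
  $Q_{\psi,\{2a-1\}}(\gamma,g)$.
\end{proof}

The last case of the Main Theorem follows at once.
\begin{theorem}
  Part (1) of the Main Theorem holds for $\Gamma=\<\rho\>$.
\end{theorem}
\begin{proof}
  Equation \eqref{eq:displace} is valid for every power series. It shows
  that $Q_{\psi,\{2a-1\}}$ satisfies the hypothesis of
  Theorem~\ref{thm:bezout} with $L_+(f)=L_-(f)=[w^{a-1}]\psi f$. Both
  Hankel matrices are $H$. If $d_1,\dots,d_m$ are its invariant factors,
  then Propositions~\ref{prop:cyclicM} and~\ref{prop:cyclicA} give
  \[
  \coker M_\rho(-1)\approx\bigoplus_i(\ZZ/d_i)^2,\qquad
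  \coker A_{\<\rho,\kappa\>}\approx\bigoplus_i(\ZZ/d_i^2)^2 .\qedhere
  \]
\end{proof}

\begin{example}
  For $m=1,2,3$ we find $|\det H|=1,2,7$. The squares $1,4,49$ are the
  numbers of cyclically symmetric self-complementary plane partitions
  \cite{Ku94}. In the box of side $6$ the two cokernels are $(\ZZ/7)^2$
  and $(\ZZ/49)^2$.
\end{example}

\section{Open problems}\label{sec:open}
Stembridge's two remaining identities weight a symmetric or totally
symmetric plane partition by its number of orbits of cubes. At $q=-1$
they count the classes $\<\tau,\kappa\>$ and $\<\rho,\tau,\kappa\>$. We
have not determined the corresponding relation between cokernels. Nor
have we treated the boxes in which the count is zero and the cokernels
are infinite.

By \cite{Ku94}, the group $\coker H$ of Section~\ref{sec:cyclic} has as
many elements as there are $m\times m$ alternating sign matrices. Other
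Hankel determinants with this value appear in \cite{GX06}. We do not
know whether the group acts on alternating sign matrices in a natural
way.

\appendix

\section{B\'ezout forms}\label{sec:bezout}
This appendix proves the algebraic result used in
Sections~\ref{sec:halves} and~\ref{sec:cyclic}.

\begin{theorem}\label{thm:bezout}
  Let $L_+,L_-:\ZZ[z]\to\ZZ$ be linear, and let $Q$ be an alternating
  form on $\ZZ[z]$ such that
  \[
  Q(zf,g)-Q(f,zg)=L_+(f)L_-(g)+L_-(f)L_+(g).
  \]
  Let $d_1^\pm\mid\dots\mid d_m^\pm$ be the invariant factors of
  $H_\pm=(L_\pm(z^{i+j}))_{0\le i,j<m}$. Then the restriction of $Q$ to
  $P_{2m}$ has cokernel $\bigoplus_{i=1}^m(\ZZ/d_i^+d_i^-)^2$.
\end{theorem}

The \textbf{B\'ezout form} of $L_+$ and $L_-$ is
\[
\operatorname{Bez}(f,g)=(L_+\otimes L_-)
\left(\frac{f(x)g(y)-f(y)g(x)}{x-y}\right),
\]
where $L_+$ acts in $x$ and $L_-$ in $y$. It satisfies the displayed
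hypothesis. So $Q-\operatorname{Bez}$ takes a value on $(z^i,z^j)$ that
depends only on $i+j$. Since it is also alternating, it vanishes. Thus
$Q=\operatorname{Bez}$.

Let $\Delta$ be the Vandermonde product in $k$ variables. For a
functional $L$ and a symmetric polynomial $\alpha$ in $k$ variables,
put $\mathcal F_L(\alpha)=\frac1{k!}L^{\otimes k}(\Delta^2\alpha)$. We
identify $f_1\wedge\dots\wedge f_k$ with the polynomial
$\det(f_i(z_j))$. Expanding determinants gives Andr\'eief's identity: if
$f_1\wedge\dots\wedge f_k=\Delta\alpha$ and
$g_1\wedge\dots\wedge g_k=\Delta\beta$, then
\begin{equation}\label{eq:andreief}
  \det(L(f_ig_j))=\mathcal F_L(\alpha\beta).
\end{equation}

The next lemma combines the formulas of de Bruijn \cite{dB55} and
Cauchy. For the functionals of Section~\ref{sec:halves} it is Stanley's
product formula \cite{Sta86}.

\begin{lemma}\label{lem:pf}
  Let $L_\pm$ take values in a polynomial ring over $\ZZ$. Then
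  \[
  \Pf\bigl(\operatorname{Bez}(z^i,z^j)\bigr)_{0\le i,j<2k}
  =\pm\,\mathcal F_{L_+}(1)\,\mathcal F_{L_-}(1).
  \]
\end{lemma}
\begin{proof}
  Expand the Pfaffian as a sum over all permutations, and use the
  variables $x_i,y_i$ in the $i$th factor of each term. The sum over
  permutations assembles into the Vandermonde determinant of all $2k$
  variables. So the Pfaffian is obtained by applying
  $\pm\frac1{k!}L_+^{\otimes k}\otimes L_-^{\otimes k}$ to the
  polynomial
  \[
  \Delta(x)\Delta(y)\prod_{i,j}(x_i-y_j)\Big/\prod_i(x_i-y_i).
  \]
  Averaging over the permutations of the $y_j$ does not change the
  result. By Cauchy's determinant the average is
  \[
  \frac1{k!}\Delta(x)\Delta(y)\prod_{i,j}(x_i-y_j)\,
  \det\Bigl(\frac1{x_i-y_j}\Bigr)
  =\pm\frac1{k!}\Delta(x)^2\Delta(y)^2.\qedhere
  \]
\end{proof}

To pass from determinants to invariant factors we multiply by a generic
polynomial $h=h_0+h_1z+\dots+h_ez^e$. The \textbf{content} of an element
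of $\ZZ[h_0,\dots,h_e]$ is the greatest common divisor of its
coefficients. The first statement below refines a fact about ideals of
Hankel minors that is due to Gruson and Peskine \cite{GP82}; see also
\cite{CGJL}.

\begin{lemma}\label{lem:content}
  Let $1\le k\le m$ and $e=2(m-k)$.
  \begin{enumerate}
  \item For $L:\ZZ[z]\to\ZZ$, the content of
    $\det(L(hz^{i+j}))_{0\le i,j<k}$ is the greatest common divisor of
    the $k\times k$ minors of $(L(z^{i+j}))_{0\le i,j<m}$.
  \item For an alternating form $Q$ on $P_{2m}$, the content of
    $\Pf(Q(hz^i,hz^j))_{0\le i,j<2k}$ is the greatest common divisor of
    the principal $2k\times2k$ Pfaffians of $Q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\Lambda_{n,d}$ be the lattice of symmetric polynomials in $n$
  variables that have degree at most $d$ in each. We use three standard
  facts. First, $\bigwedge^nP_{n+d}=\Delta\Lambda_{n,d}$. Second,
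  $\Lambda_{n,d}$ is spanned by the products of at most $d$ elementary
  symmetric polynomials. Third,
  \[
  h\wedge zh\wedge\dots\wedge z^{n-1}h=\Delta\prod_ih(z_i),
  \]
  and the coefficients of $\prod_ih(z_i)$, as a polynomial in
  $h_0,\dots,h_e$, are the monomial basis of $\Lambda_{n,e}$.

  By \eqref{eq:andreief} and the first fact, the minors in (1) span the
  same group as the numbers $\mathcal F_L(\alpha\beta)$ with
  $\alpha,\beta\in\Lambda_{k,m-k}$. By the second fact this group is
  $\mathcal F_L(\Lambda_{k,e})$. The determinant in (1) is
  $\mathcal F_L(\prod_ih(z_i))$, and by the third fact its coefficients
  span the same group.

  For (2), the rule $f_1\wedge\dots\wedge f_{2k}\mapsto\Pf(Q(f_i,f_j))$
  is a linear functional on
  $\bigwedge^{2k}P_{2m}=\Delta\Lambda_{2k,e}$. Its image is spanned by
  the principal Pfaffians. By the third fact it is also spanned by the
  coefficients of its value on $h\wedge\dots\wedge z^{2k-1}h$.
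\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bezout}]
  Fix $k$ and $h$ as in Lemma~\ref{lem:content}. The form
  $\operatorname{Bez}(hf,hg)$ is the B\'ezout form of the functionals
  $f\mapsto L_\pm(hf)$. So Lemma~\ref{lem:pf} gives
  \[
  \Pf\bigl(Q(hz^i,hz^j)\bigr)_{i,j<2k}
  =\pm\det\bigl(L_+(hz^{i+j})\bigr)_{i,j<k}\,
  \det\bigl(L_-(hz^{i+j})\bigr)_{i,j<k}.
  \]
  Contents multiply, by Gauss's lemma. Hence the greatest common divisor
  of the principal $2k\times2k$ Pfaffians of $Q$ is
  $\prod_{i\le k}d_i^+d_i^-$.

  An alternating integer matrix of size $2m$ is congruent to a sum of
  blocks $\left(\begin{smallmatrix}0&b_i\\-b_i&0\end{smallmatrix}\right)$
  with $b_1\mid\dots\mid b_m$. That greatest common divisor is then
  $b_1\cdots b_k$. This holds for every $k$, so $b_i=d_i^+d_i^-$.
\end{proof}

\section{Free boundaries}\label{sec:free}
We keep the notation of Proposition~\ref{prop:free}. The proposition
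connects Kuperberg's Kasteleyn matrices with Stembridge's Pfaffians for
paths with free ends \cite{St90}. A related formula for boundary
monomers is in \cite{GJL}.

The two domains $D$ were described in Section~\ref{sec:reflection}. For
both of them the following are clear from that description. The map
$\partial$ that sends a black vertex to the sum of its neighbors is
injective, the $t_\alpha$ generate $V=\coker\partial$, and $r$ exceeds
the rank of $V$ by the even number $c$. Consecutive vertices $t_\alpha$
and $t_{\alpha+1}$ are either equal or have a common neighbor on the
face between their legs.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
  Subdivide leg $\alpha$ by two new vertices, so that it begins
  $t_\alpha,b_\alpha,p_\alpha$. The cokernel is unchanged, because
  eliminating the edge $b_\alpha p_\alpha$ restores the leg. Color
  $b_\alpha$ black and put the weight $(-1)^\alpha$ on
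  $b_\alpha t_\alpha$. After negating rows and the matching columns, we
  may assume that the edges of $D$ and the edges $b_\alpha t_\alpha$
  point from black to white.

  Let $F$ consist of the resolved vertex together with all the
  $p_\alpha$. The resolved vertex can be matched in exactly one way
  along any set of legs whose size has the parity of the rank of $V$,
  which is the parity of $r$. So $F$ has exactly one perfect matching,
  and so does $F-\{p_\alpha,p_\beta\}$ for $\alpha\ne\beta$. Hence the
  block of the Kasteleyn matrix on $F$ is unimodular. Eliminating it
  leaves an alternating matrix $(\epsilon_{\alpha\beta})$ on the
  $b_\alpha$, with entries $\pm1$ off the diagonal.

  Next we eliminate the white vertices of $D$. Extend $\partial$ by
  $b_\alpha\mapsto(-1)^\alpha t_\alpha$. The extension is onto, so what
  remains is the form $\epsilon$ on its kernel. Since $\partial$ is
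  injective, projection to the coordinates $b_\alpha$ identifies this
  kernel with
  \[
  \Bigl\{\lambda\in\ZZ^r:\ \textstyle\sum_\alpha(-1)^\alpha
  \lambda_\alpha t_\alpha=0\text{ in }V\Bigr\}.
  \]

  It remains to find the signs $\epsilon_{\alpha\beta}$, which do not
  depend on the weights. Fix $\alpha<r$ and
  $\gamma\notin\{\alpha,\alpha+1\}$. Consider the unweighted subgraph
  formed by $F$, the pendant vertex $b_\gamma$, and the path from
  $p_\alpha$ to $p_{\alpha+1}$ through $D$ along the face between these
  two legs. Its bounded faces are faces of the whole graph, so its
  orientation obeys Kasteleyn's rule. The path has three or five
  interior vertices, so the subgraph has exactly two perfect matchings.
  Its Pfaffian is therefore $\pm2$.

  On the other hand, eliminating $F$ and the white vertices of the path
  shows that this Pfaffian is
  $\pm(\epsilon_{\gamma\alpha}+\delta_\alpha\epsilon_{\gamma,\alpha+1})$.
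  Here $\delta_\alpha=-1$ if $t_\alpha=t_{\alpha+1}$, and
  $\delta_\alpha=1$ otherwise. Thus
  $\epsilon_{\gamma,\alpha+1}=\delta_\alpha\epsilon_{\gamma\alpha}$.

  The signs $\vartheta_\alpha=(-1)^\alpha\eta_\alpha$ satisfy
  $\vartheta_{\alpha+1}=\delta_\alpha\vartheta_\alpha$. It follows that
  $\vartheta_\alpha\vartheta_\beta\epsilon_{\alpha\beta}$ is the same
  for all $\alpha<\beta$. The substitution
  $\lambda_\alpha\mapsto\vartheta_\alpha\lambda_\alpha$ now carries
  $\epsilon$ to $\pm\Sigma$ and the kernel above to $U$.
\end{proof}

\end{document}
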